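\documentclass[twocolumn,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Apparent dark matter beyond spherical symmetry:\\ an exact non-local form of emergent gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known correspondence between Verlinde's emergent gravity (VEG) and non-local gravity holds for a single point mass, with a kernel tuned to that mass. We extend it to generic sources of any shape. Imposing Verlinde's relation on the equipotential surfaces of the baryons gives a non-local Poisson equation with no adjustable function. It reproduces the full VEG formula for every spherical source, conserves momentum and angular momentum, and gives the baryonic Tully-Fisher law for any shape. We obtain from it the halo of a razor-thin disc in closed form, and an exact two-body force which is always attractive and has the correct test-particle limit. We then prove that no exact extension of the VEG formula can also conserve energy. Every conservative modification of gravity, local or not, has a worst-case relative error of at least $1/3$ in the dark acceleration of spherical sources with non-increasing density. This constant is optimal, and is attained by modified Newtonian dynamics with acceleration scale $16a_M/9$.
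\end{abstract}
\maketitle

\section{Introduction}

The laws of black hole mechanics suggest that gravity has a thermodynamic origin. Jacobson gave this idea a precise form by obtaining Einstein's equations from the Clausius relation on local horizons \cite{Jac} (see \cite{Pad} for a review). Verlinde later described Newtonian gravity as an entropic force, with the information stored on holographic screens that follow the equipotential surfaces \cite{V1}.

A separate problem is posed by the flat rotation curves of galaxies. They can be attributed to dark matter (DM), or to modified Newtonian dynamics (MOND) \cite{Milgrom}. The original MOND formula violates momentum conservation \cite{Felten}, a defect cured by Lagrangian field theories \cite{BM,QUMOND}. Another possibility is the non-local gravity of Hehl and Mashhoon \cite{HM}, where the baryonic density $\rho_B$ generates an effective density
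\begin{equation}\label{HM}
\rho_D(\bx)=\int q(\bx,\by)\rho_B(\by)\,d^3y,\quad
q=\frac{1}{4\pi\lambda|\bx-\by|^2}.
\end{equation}

In Verlinde's emergent gravity (VEG) \cite{V2}, a static spherical source with enclosed baryonic mass $M_B(r)$ is accompanied by an apparent DM mass $M_V(r)$, where
\begin{equation}\label{VEG}
M_V^2(r)=\frac{a_M}{G}\,r^2\frac{d}{dr}\big[rM_B(r)\big],\qquad a_M=\frac{cH_0}{6}.
\end{equation}
The term containing $dM_B/dr$ distinguishes VEG from MOND, and it is the subject of observational tests \cite{Lelli,Hees,YHH}.

Jusufi, Sheykhi and Capozziello \cite{JSC} observed that Eqs.~(\ref{HM}) and (\ref{VEG}) give the same potential for a point mass $M$ if $\lambda=GM/\xi$, with $\xi=\sqrt{a_MGM}$. They proposed that VEG is a non-local theory of gravity. Their matching does not involve $dM_B/dr$. It also cannot hold for two different masses with one kernel, since Eq.~(\ref{HM}) is linear in the source and $M_V$ scales as its square root. The more recent operator correspondence of Ref.~\cite{JA} is likewise a linear, single-source statement.

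Milgrom and Sanders \cite{MS} argued that there are obstacles of principle to extending Eq.~(\ref{VEG}) to discs or to two bodies. Hossenfelder's covariant model \cite{Hoss} and the non-local metric models of Refs.~\cite{DEW,DW} are not restricted by symmetry, but they lead to the MOND law, without the term $dM_B/dr$. The closest earlier extension is Yoon's \cite{Yoon,YPH}, which keeps that term. It is a local prescription for the magnitude of the acceleration, and it diverges for a disc of vanishing thickness \cite{YPH}. We know of no earlier equation for a potential that contains Eq.~(\ref{VEG}) exactly and conserves momentum.

Here we construct such an equation, and we determine how closely a theory with a conserved energy can approach it. The tension between entropic and conservative forces was discussed in Refs.~\cite{Visser,DS}. Those arguments concern the entropic derivation, whereas ours concerns formula (\ref{VEG}) itself. We work in the Newtonian limit throughout.

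The plan is the following. Section II defines the apparent DM of a general source. Section III establishes the correspondence and the conservation laws. Section IV treats two bodies and a thin disc. Section V proves the optimal bound for conservative theories, and Sec.~VI contains our conclusions.

\section{Apparent DM on equipotential screens}

Let $dm\ge0$ be a bare mass distribution with bounded support and total mass $M>0$. As in Refs.~\cite{NSW,JSC}, we regularize its potential by a length $l_0>0$,
\begin{equation}\label{u}
u(\bx)=-G\int\frac{dm(\by)}{\sqrt{|\bx-\by|^2+l_0^2}}.
\end{equation}
The smeared baryonic density is
\begin{equation}
\rho_B=\frac{\nabla^2u}{4\pi G}=\frac{3l_0^2}{4\pi}\int\frac{dm(\by)}{(|\bx-\by|^2+l_0^2)^{5/2}}>0.
\end{equation}
The length $l_0$ may be the zero-point length or a coarse-graining scale.

We call the source \emph{regular} if the critical points of $u$ are non-degenerate. They lie in the convex hull of the support, so they are then finite in number. None is a maximum, because $\nabla^2u>0$. Every spherical source is regular: $r^2\,du/dr=GM_B>0$ for $r>0$, and the Hessian at the centre is a positive multiple of the identity.

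Regularity is also generic. Add small masses $\mu_j$ at four non-coplanar points $\by_j$. The vectors $\partial(\nabla u)/\partial\mu_j$ are positive multiples of $\bx-\by_j$ and span space at every $\bx$. By Sard's theorem, the new source is regular for almost all $\mu_j$.

\subsection{Definition of the apparent DM}

A \emph{cell} $\cB$ is a connected component of the region $\{u<\varphi\}$, with $\varphi<0$, and its boundary is a \emph{screen}. As $\varphi$ grows, cells appear at the minima of $u$ and merge at some of the saddles, until only one remains. They thus form a finite tree. A \emph{branch} is a family of cells between two successive such events, and the outermost branch extends to infinity. Each point outside the critical levels lies on exactly one screen.

Let $V=4\pi R^3/3$ be the volume of a cell and $M_B$ its baryonic mass. A dot denotes $d/d\varphi$ along a branch. The coarea formula gives
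\begin{equation}\label{coarea}
I_f\equiv\oint_{\partial\cB}\frac{f\,dA}{|\nabla u|}=\frac{d}{d\varphi}\int_\cB f\,d^3x .
\end{equation}
Hence $\dot V=I_1$ and $dM_B/dV=\langle\rho_B\rangle$, where $\langle f\rangle=I_f/I_1$. Volume radii and averages of this kind are familiar from rotating stars \cite{KT} and plasma equilibria \cite{Grad}. Replacing $r$ by $R$ in Eq.~(\ref{VEG}) assigns to every screen the mass
\begin{equation}\label{MV}
M_V=R\sqrt{\frac{a_M}{G}\Big(M_B+3V\langle\rho_B\rangle\Big)}.
\end{equation}

This quantity is not additive when cells merge, so a matching rule is needed. Let $M_D$ be the apparent DM mass in a cell. We postulate that:
\begin{enumerate}
\item[(a)] the density $\rho_D$ is constant on each screen;
\item[(b)] the mean densities $M_D/V$ and $M_V/V$ have the same derivative along each branch, and coincide on the outermost one;
\item[(c)] $M_D/V$ is continuous when cells merge.
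\end{enumerate}
These conditions have exactly one solution. On a branch $e$ it is
\begin{equation}\label{rhoD}
M_D=M_V+c_eV,\qquad \rho_D=\frac{dM_V}{dV}+c_e .
\end{equation}
The constant $c_e$ vanishes on the outermost branch. If $e$ merges into $e'$, then
\begin{equation}\label{ce}
c_e=c_{e'}+\left(\frac{M_V}{V}\right)_{e'}-\left(\frac{M_V}{V}\right)_{e},
\end{equation}
evaluated at the merging level. Volumes add at a merger, so by (c) the masses $M_D$ add as well. If $u$ has one minimum there is one branch, and $M_D=M_V$ on every screen.

\subsection{Behaviour at critical levels and at infinity}

We must check that Eq.~(\ref{rhoD}) defines a locally integrable density. Let $\varphi_c$ be a critical level and $\sigma=|\varphi-\varphi_c|^{1/2}$. For smooth $f$, a partition of unity splits $I_f$ into a part that is smooth in $\varphi$ and parts supported near the critical points, where the Morse lemma applies \cite{Milnor}.

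Near a saddle there are coordinates in which $u-\varphi_c=\pm(w-z^2)$, with $w=x_1^2+x_2^2$. The product of $f$, the cutoff and the Jacobian, averaged over the angle in the $(x_1,x_2)$ plane, is a smooth function $F(w,z)$. The level $w-z^2=s$ contributes
\begin{equation}
\pi\int_{z^2\ge -s}F(s+z^2,z)\,dz .
\end{equation}
For $s\ge0$ this is smooth in $s$. For $s<0$ it consists of two sheets, $\pm z\ge\sigma$, each smooth in $\sigma$. Their sum joins the first expression continuously at $s=0$.

It follows that $I_f$ is continuous along a branch, and smooth in $\sigma$ on each side of a saddle level. Since $I_1$, $V$ and $M_B$ are positive there, the same holds for $M_V$. Thus the limits in Eq.~(\ref{ce}) exist, and $\rho_D=O(\sigma^{-1})$.

Near a minimum, $u-\varphi_c$ is a sum of three squares. Then $V$ and $M_B$ are $\sigma^3$ times smooth positive functions of $\sigma$, and $M_V$ is $\sigma^{5/2}$ times such a function. Hence $\rho_D=O(\sigma^{-1/2})$.

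We conclude that $M_D$ is absolutely continuous on each branch and vanishes where a cell appears, so it equals $\int_\cB\rho_D\,d^3x$. Since $\dot V$ is bounded near critical levels, $|\rho_D|^p$ is locally integrable for $1\le p<2$.

Now put the origin at the centre of mass. At large $r$,
\begin{equation}
u=-\frac{GM}{r}+O(r^{-3}),\qquad \rho_B=O(r^{-5}),
\end{equation}
and each derivative improves the errors by one power of $r$. The screens therefore obey $R=r[1+O(r^{-2})]$. Also $M_B+3V\langle\rho_B\rangle=M+O(R^{-2})$, with derivative $O(R^{-3})$. Equation (\ref{rhoD}) gives
\begin{equation}\label{far}
\rho_D=\frac{\xi}{4\pi Gr^2}+O(r^{-4}).
\end{equation}

\section{Exact correspondence between Verlinde's gravity and non-local gravity}

We can now write the field equation,
\begin{equation}\label{Poisson}
\nabla^2\Phi=4\pi G(\rho_B+\rho_D),\qquad \Phi=u+\Phi_D ,
\end{equation}
with $\rho_D$ given by Eqs.~(\ref{MV})--(\ref{ce}). The dark field, which acts on the density $\rho_B$, is
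\begin{equation}\label{gD}
\bg_D(\bx)=-\nabla\Phi_D=G\int\frac{\by-\bx}{|\by-\bx|^3}\,\rho_D(\by)\,d^3y .
\end{equation}
By Sec.~II\,B this integral converges absolutely for almost every $\bx$. The potential $\Phi_D$ is continuous, because $p>3/2$ is allowed. The construction uses no centre and no preferred direction.

To compare with Eq.~(\ref{HM}), take a source with one minimum and let $R(\bx)$ be the radius of the screen through $\bx$. Then $M_B(R)=\int\Theta(R-R(\by))\rho_B\,d^3y$, where $\Theta$ is the step function. Thus $\rho_D=\int q\rho_B\,d^3y$, with the distributional kernel
\begin{equation}\label{kernel}
q(\bx,\by)=\frac{1}{4\pi R^2}\frac{d}{dR}\left\{\frac{R}{\lambda}\frac{d}{dR}\Big[R\,\Theta\big(R-R(\by)\big)\Big]\right\}
\end{equation}
taken at $R=R(\bx)$, and
\begin{equation}
\lambda^2(R)=\frac{G}{a_M}\frac{d(RM_B)}{dR}.
\end{equation}
For a point mass at $\by$ and $l_0=0$ we have $R(\by)=0$, $R(\bx)=|\bx-\by|$ and $\lambda=GM/\xi$. Equation (\ref{kernel}) is then the kernel (\ref{HM}), and we recover the correspondence of Ref.~\cite{JSC}. In general the source itself fixes both the distance $R$ and the length $\lambda$.

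\medskip
\noindent\textbf{Result 1.} \emph{For regular sources, Eq.~(\ref{Poisson}) has the following properties.}
\begin{enumerate}
\item[(i)] \emph{For every spherical source it gives Eq.~(\ref{VEG}) at all radii.}
\item[(ii)] \emph{The total force and the total torque on the baryons vanish.}
\item[(iii)] \emph{At large distance $\bg_D=-\xi\bx/r^2+O(r^{-2})$, so the asymptotic circular speed obeys $v^4=a_MGM$.}
\item[(iv)] \emph{Take two sources, each with a single critical point, and translate the second by a distance $d\to\infty$ in a fixed direction. The combined source is regular for large $d$, and its field $\bg_D$ tends to that of the first source alone, uniformly on bounded sets.}
\end{enumerate}
We derive these in turn.

\begin{itemize}\item Spherical sources\end{itemize}
The screens are concentric spheres, $R=r$, and there is one branch. Hence $M_D=M_V$, and Newton's shell theorem gives $|\bg_D|=GM_V/r^2$.

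\begin{itemize}\item Momentum and angular momentum\end{itemize}
The forces derived from Eq.~(\ref{u}) are central pair forces between bare masses, so only $\bg_D$ has to be considered. Let $\bk(\bx)=\mathbf{a}+\boldsymbol{\omega}\times\bx$, with $\mathbf a$ and $\boldsymbol\omega$ constant. Then $\nabla\cdot\bk=0$ and $\bk(\bx)\cdot(\by-\bx)=\bk(\by)\cdot(\by-\bx)$. Inserting Eq.~(\ref{gD}) and exchanging the integrals, we find
\begin{align}
\int\rho_B\,\bk\cdot\bg_D\,d^3x&=\int\rho_D\,\bk\cdot\nabla u\,d^3y\nonumber\\
&=\sum_e\int d\varphi\,\rho_D\oint_{\partial\cB}\bk\cdot\mathbf n\,dA=0 .\label{cons}
\end{align}
The second step uses postulate (a), Eq.~(\ref{coarea}) and $\mathbf n=\nabla u/|\nabla u|$. The last step is the divergence theorem. The exchange is allowed because
\begin{equation}
\int\frac{(1+|\bx|)\rho_B(\bx)}{|\bx-\by|^2}\,d^3x\le\frac{C}{1+|\by|^2},
\end{equation}
and $|\rho_D|/(1+|\by|^2)$ is integrable. Since $\mathbf a$ and $\boldsymbol\omega$ are arbitrary, (ii) follows. Each layer of apparent DM separately exerts no net force or torque, which is why no action principle is needed.

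\begin{itemize}\item Tully-Fisher law\end{itemize}
The density $\xi/(4\pi Gr^2)$ produces the field $-\xi\bx/r^2$. By Eq.~(\ref{far}) the rest of $\rho_D$ is integrable and $O(r^{-4})$, so its field is $O(r^{-2})$.

\begin{itemize}\item Decoupling of distant galaxies\end{itemize}
Write $u=u_1+u_2$, with the first source at the origin. For $r\le d/2$ and large $d$, the $k$th derivatives of $u_2$ are $O(d^{-k-1})$. Fix a large length $L$ and a small number $\eta$, and consider three regions.

For $r\le L$, the function $u-u_2(0)$ tends to $u_1$ with all derivatives. It has one non-degenerate minimum $\bx_0$ there. The density $dM_V/dV$ converges almost everywhere to that of the first source, and is bounded by $C|\bx-\bx_0|^{-1/2}$. It therefore converges in the $L^4$ norm. By H\"older's inequality its field converges uniformly.

For $L\le r\le\eta d$, the rescaled potential $r[u(r\bx)-u_2(0)]$ is close to a point-mass potential, together with any fixed number of derivatives, on $1/2\le|\bx|\le2$. There are no critical points, and Eq.~(\ref{MV}) gives $|dM_V/dV|\le C/r^2$ with $C$ independent of $L$ and $d$. Both of these bounds also hold around the second source.

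In the remaining region we use the rescaled potential $d\cdot u(\bx d)$. Away from the two centres it is smooth in $\bx$ and $1/d$. At $1/d=0$ it is the potential of two point masses, whose only critical point is a non-degenerate saddle. So the combined source is regular and has one merger, at radii of order $d$. Equation (\ref{ce}) gives $c_e=O(d^{-2})$. The Morse coordinates depend smoothly on $1/d$, so the estimates of Sec.~II\,B are uniform in the rescaled variables. Hence $\int|\rho_D|\,d^3x=O(d)$ over any ball of radius proportional to $d$, and $|\rho_D|\le C/r^2$ outside a large enough ball of this kind.

Altogether, the apparent DM at $r\ge L$ contributes $O(1/L)+O(1/d)$ to the field at $r\le L/2$. Letting $d\to\infty$ and then $L\to\infty$ proves (iv).

\section{Obtaining the two-body force and the halo of a disc}

We turn to two problems that Ref.~\cite{MS} identified as out of reach of VEG. In both, the definitions (\ref{MV})--(\ref{ce}) apply directly with $l_0=0$.

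\subsection{Case of two point masses}

Place masses $m_i$ at $\bx_i$, a distance $d$ apart. Let $r_i=|\bx-\bx_i|$, $u_i=-Gm_i/r_i$, $\xi_i=\sqrt{a_MGm_i}$ and $M=m_1+m_2$. The saddle lies at distance $b_i$ from $\bx_i$ and at level $\varphi_c$, where
\begin{equation}
b_i=\frac{d\sqrt{m_i}}{\sqrt{m_1}+\sqrt{m_2}},\quad
\varphi_c=-\frac{G(\sqrt{m_1}+\sqrt{m_2})^2}{d}.
\end{equation}
Let $R_1$ and $R_2$ be the radii of the two cells at this level, and set $R_*^3=R_1^3+R_2^3$. On the inner branches,
\begin{equation}\label{two}
\rho_D=\frac{\xi_i}{4\pi GR^2}+c_i,\quad
c_i=\frac{3}{4\pi G}\left(\frac{\xi}{R_*^2}-\frac{\xi_i}{R_i^2}\right),
\end{equation}
while $\rho_D=\xi/(4\pi GR^2)$ on the outer one.

Near $\bx_i$ we have $R=r_i[1+O(r_i^2)]$, so $\rho_D$ differs from a spherical cusp by a bounded function. The dark force $\mathbf F_i=\int\rho_D\nabla u_i\,d^3x$ thus exists as a principal value. Removing a small cell in place of a ball of the same radius $R$ changes the integral by $O(R)$. The argument of Eq.~(\ref{cons}) therefore gives $\mathbf F_1=-\mathbf F_2$, and by symmetry these forces lie along the axis.

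Let $F_D$ be the force, counted positive if attractive. Since $\bx_i\cdot\nabla u_i=u_i+\bx\cdot\nabla u_i$ and $\oint\bx\cdot\mathbf n\,dA=3V$,
\begin{equation}\label{vir}
-F_Dd=\sum_i\bx_i\cdot\mathbf F_i=\sum_e\int\rho_D\,(\varphi\dot V+3V)\,d\varphi .
\end{equation}
Here $\varphi\dot V+3V=4\pi R^2\,d(\varphi R)/d\varphi$. The product $\varphi R$ tends to $-Gm_i$ at $\bx_i$ and to $-GM$ at infinity. The inner branch $i$ therefore contributes
\begin{equation}
\xi_im_i+\varphi_cM_{D,i}+2c_iJ_i,\qquad J_i=\int_{-\infty}^{\varphi_c}V\,d\varphi ,
\end{equation}
where $M_{D,i}$ is the dark mass of its cell at the merger. The outer branch contributes $-\xi M-\varphi_c(M_{D,1}+M_{D,2})$. The terms in $\varphi_c$ cancel. Writing $J_i=(2\pi/3)Gm_iR_i^2\theta_i$ and using Eq.~(\ref{two}), we obtain
\begin{equation}\label{force}
F_D=\sum_{i}\frac{m_i}{d}\left[(1-\theta_i)(\xi-\xi_i)+\theta_i\,\xi\Big(1-\frac{R_i^2}{R_*^2}\Big)\right].
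\end{equation}
The numbers $\theta_i$ and $R_i/R_*$ depend only on the mass ratio, so the force is exactly proportional to $1/d$.

To find its sign we use the symmetrization argument of Talenti \cite{Talenti}. On an inner screen of area $A$, the isoperimetric inequality, the Cauchy-Schwarz inequality and Gauss's law give
\begin{equation}
(4\pi R^2)^2\le A^2\le\dot V\oint|\nabla u|\,dA=4\pi Gm_i\dot V .
\end{equation}
Thus $d\varphi\le Gm_i\,dR/R^2$, and so $0<\theta_i\le1$. Each bracket in Eq.~(\ref{force}) is positive: \emph{the dark force is attractive for every mass ratio}.

Finally let $\mu=m_2/m_1\to0$. We have $u\ge\varphi_c$ on the sphere $r_i=b_i$, so $R_i\le b_i$. Since $u\le u_1$, the cell around $m_1$ contains the ball of radius $Gm_1/|\varphi|$. This gives $R_1\ge b_1^2/d$ and $\theta_1\ge b_1^2/d^2$. Consequently
\begin{equation}
1-\theta_1=O(\mu^{1/2}),\qquad 1-R_1^2/R_*^2=O(\mu^{3/2}),
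\end{equation}
and $R_2^2/R_*^2=O(\mu)$. The bracket for $i=1$ is $\xi_1O(\mu^{3/2})$, and that for $i=2$ is $\xi_1[1+O(\mu^{1/2})]$. Therefore
\begin{equation}
F_D=\frac{m_2\sqrt{a_MGm_1}}{d}\left[1+O(\mu^{1/2})\right].
\end{equation}
A light body falls as a test particle in the VEG field of the heavy one, although it carries its own halo.

\subsection{Case of a razor-thin disc}

The Kuzmin disc \cite{BT} has $u=-GM/s$, with $s^2=x^2+y^2+(|z|+b)^2$. Each cell is a lens made of two spherical caps of radius $s$ and height $s-b$. Hence
\begin{equation}
R^3=\tfrac12(s-b)^2(2s+b),\qquad M_B=M\,\frac{s-b}{s},
\end{equation}
and $dV/ds=4\pi s(s-b)$. There is one branch, and Eqs.~(\ref{MV}) and (\ref{rhoD}) give
\begin{align}
M_D&=\frac{\xi R}{G}\sqrt{\frac{(s-b)(2s^2+2bs+b^2)}{2s^3}},\\
\rho_D&=\frac{1}{4\pi s(s-b)}\frac{dM_D}{ds}.
\end{align}
The density is singular only at the centre, where it behaves as $(s-b)^{-5/6}\le|z|^{-5/6}$. Integrating the kernel in Eq.~(\ref{gD}) over a bounded part of a plane of constant $z$ produces at most a logarithm of the distance to that plane. The remaining integral over $z$ converges uniformly. So $\bg_D$ is bounded everywhere, even at zero thickness, unlike in the prescription of Refs.~\cite{Yoon,YPH}.

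\section{Can the correspondence follow from an action?}

Equation (\ref{Poisson}) was not derived from an action, and one may ask whether another non-local theory could reproduce Eq.~(\ref{VEG}) and also conserve energy. We neglect $l_0$ in this section and consider smooth spherical sources of bounded support. Verlinde's dark acceleration is
\begin{equation}\label{gV}
g_V=\frac{\sqrt{a_MGM_B}}{r}\sqrt{1+\gamma},\qquad \gamma=\frac{d\ln M_B}{d\ln r}.
\end{equation}
In the notation of Refs.~\cite{V2,JSC}, $\gamma=3-\bar\beta_B$. If the density is non-increasing, then $0\le\gamma\le3$.

Consider any theory that assigns to each static source an inward acceleration $g=GM_B/r^2+g_D$. Deform the source slowly through a cycle $M_B(r,s)$ at fixed total mass. The Newtonian term does no net work, and the dark term does the work
\begin{equation}\label{work}
\mathcal W=\oint ds\int_0^\infty g_D\,\partial_sM_B\,dr .
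\end{equation}
We call the theory \emph{conservative} if $\mathcal W=0$ for all such cycles.

This class includes Lagrangian modifications of gravity, local or not. Suppose the static fields $\psi$ make $I[\psi]+\int\rho_B\Phi[\psi]\,d^3x$ stationary, and depend on the source in a single-valued, differentiable way. At fixed total mass, the stationary value $E$ then obeys $\delta E=\int\Phi\,\delta\rho_B\,d^3x=-\int g\,\delta M_B\,dr$, so $\mathcal W=0$.

\medskip
\noindent\textbf{Result 2.} \emph{For a conservative theory, let $\epsilon=\sup|g_D/g_V-1|$.}
\begin{enumerate}
\item[(i)] \emph{If the supremum is over all radii and all sources of a given mass with non-increasing density, then $\epsilon\ge1/3$.}
\item[(ii)] \emph{Let a source have slope $\gamma_0$ at $r_0$, with $0\le\gamma_-<\gamma_0<\gamma_+$. Take the supremum only in a thin shell around $r_0$, over sources that agree with the given one outside the shell and have $\gamma_-\le\gamma\le\gamma_+$ within it. Then}
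\begin{equation}\label{local}
\epsilon\ge\frac{\sqrt{1+\gamma_+}-\sqrt{1+\gamma_-}}{\sqrt{1+\gamma_+}+\sqrt{1+\gamma_-}} .
\end{equation}
\end{enumerate}
\emph{Both bounds are attained by Lagrangian theories.}
\medskip

In the derivation we may assume $\epsilon<1$.

\begin{itemize}\item Sources with non-increasing density\end{itemize}
Take two such profiles $M_1(r)$ and $M_2(r)$ of total mass $M$, and define $w_j=\int rg_V\,dM_j$. By Eq.~(\ref{gV}), $w_j$ is unchanged by dilations. Contract the first profile by a factor $\Lambda$, turn it into the second by linear interpolation, expand by $\Lambda$, and interpolate back. The density is non-increasing throughout this cycle.

For a contraction $M_B(re^s)$ we have $\partial_sM_B=r\partial_rM_B$. The first step thus does work at least $(1-\epsilon)w_1\ln\Lambda$, and the third at least $-(1+\epsilon)w_2\ln\Lambda$. Since $g_V\le2\xi/r$, the work in each interpolation is at most $2\xi(1+\epsilon)\int|M_1-M_2|\,dr/r$ in absolute value. This bound is finite and independent of $\Lambda$. Setting $\mathcal W=0$ and letting $\Lambda\to\infty$, we get
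\begin{equation}\label{ww}
(1-\epsilon)w_1\le(1+\epsilon)w_2 .
\end{equation}

For the profile $M_B=M(r/b)^\gamma$, truncated at $r=b$, with $0<\gamma\le3$,
\begin{equation}
w=\tfrac23\,\xi M\sqrt{1+\gamma}.
\end{equation}
Convolution with a narrow, radially non-increasing kernel makes this density smooth and keeps it non-increasing. As the kernel shrinks, the density converges in $L^1$, and $rg_V$ converges boundedly almost everywhere. So $w$ converges. We choose $\gamma=3$ for the first profile and $\gamma\to0$ for the second. Equation (\ref{ww}) becomes $2(1-\epsilon)\le1+\epsilon$, which is (i).

The use of dilations here is modelled on Milgrom's virial theorem \cite{Virial}, according to which the virial has magnitude $2\xi M/3$ for every source in scale-invariant MOND. We have not assumed that the theory is scale invariant.

\begin{itemize}\item Deformations within a thin shell\end{itemize}
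Let $M_0$ be the given profile and $y=\ln r$. Choose a smooth cutoff $0\le\chi(y)\le1$ supported in the shell, and a smooth function $f$ of period one with $\gamma_-<\gamma_0+f'<\gamma_+$. Consider the cycle
\begin{equation}
M_B=M_0\exp\big[\delta\,\chi(y)f(y/\delta+s)\big],\qquad 0\le s\le1 .
\end{equation}
Its slope is $\gamma=d\ln M_0/dy+\chi f'+O(\delta)$. This lies in the allowed range when $\delta$ and the support of $\chi$ are small. Since $\partial_sM_B=\delta\chi f'M_B$, the condition $\mathcal W=0$ reads
\begin{equation}
\int dy\int_0^1ds\;\chi f'M_B\,rg_D=0 .
\end{equation}
Use $g_D\ge(1-\epsilon)g_V$ where $f'>0$, and $g_D\le(1+\epsilon)g_V$ where $f'<0$. Divide by $\int\chi\,dy$, let $\delta\to0$, shrink the support of $\chi$ to $r_0$, and then let its shape approach a top hat. The result is
\begin{multline}
(1-\epsilon)\int_0^1 f'_+\sqrt{1+\gamma_0+f'}\,ds\\
\le(1+\epsilon)\int_0^1 f'_-\sqrt{1+\gamma_0+f'}\,ds ,
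\end{multline}
where $f'_\pm=\max(\pm f',0)$. Periodicity gives $\int f'_+\,ds=\int f'_-\,ds$. Let $f$ approach a sawtooth with slopes $\gamma_\pm-\gamma_0$. We obtain $(1-\epsilon)\sqrt{1+\gamma_+}\le(1+\epsilon)\sqrt{1+\gamma_-}$, which is Eq.~(\ref{local}).

\begin{itemize}\item Optimality\end{itemize}
Quasi-linear MOND \cite{QUMOND} follows from an action and gives $g=\nu(g_B/a_M)\,g_B$ for spherical sources, where $g_B=GM_B/r^2$ and $\nu$ is a free function. The choice $\nu(x)=1+\kappa x^{-1/2}$ yields $g_D/g_V=\kappa/\sqrt{1+\gamma}$. If $\kappa$ is the harmonic mean of $\sqrt{1+\gamma_-}$ and $\sqrt{1+\gamma_+}$, the largest error equals the right side of Eq.~(\ref{local}). For $0\le\gamma\le3$ this gives $\kappa=4/3$ and $\epsilon=1/3$, with acceleration scale $\kappa^2a_M=16a_M/9$. This completes the derivation.

\medskip
The cycle used for (i) can be placed at arbitrarily large radii, where $g_B/g_V\le\sqrt{g_B/a_M}$ is uniformly small. The bound $1/3$ therefore holds for the total acceleration too. Part (ii) shows that the obstruction persists when only a narrow range of radii and slopes is admitted. Any theory that obeys Eq.~(\ref{VEG}) exactly, including ours, does net work on the baryons in some slow cycles.

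\section{Conclusions}

We have extended the correspondence between VEG and non-local gravity from one point mass to generic sources of any shape. The non-local Poisson equation (\ref{Poisson}) contains Verlinde's full formula, conserves momentum and angular momentum, and gives the Tully-Fisher law without any symmetry. It also yields a two-body force and a finite field for a thin disc. Energy conservation cannot be added to these properties. The smallest worst-case error of a conservative theory, for spherical sources with non-increasing density, is exactly $1/3$.

The scope of the construction is limited in several ways. Conditions (a)--(c) are postulates. We have not derived them from entanglement entropy, and other extensions may exist. The equation fixes the field of a given configuration, and we have not studied time evolution, cosmology or fits to data. Being exact for spherical sources, it inherits the conflict of Eq.~(\ref{VEG}) with Solar System data \cite{Hees}.

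Result 2 does not depend on these postulates. It shows that the term separating VEG from MOND cannot come from a Lagrangian theory whose static field is fixed by the baryons and couples to them only through the potential. If observations confirm that term, the baryons must exchange energy with a medium whose state is not fixed by their present distribution.

\end{document}
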